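\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\IR{\mathbb R}
\def\IN{\mathbb N}
\def\ZF{\mathbf{ZF}}
\def\ZFC{\mathbf{ZFC}}
\def\DC{\mathbf{DC}}
\def\HB{\mathbf{HB}}
\def\cN{\mathcal N}
\def\cY{\mathcal Y}
\newcommand\norme[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{question}{Question}

\begin{document}
\title{A reflexive space that no renorming improves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We build a model of set theory, satisfying the axioms of Hahn--Banach and of Dependent Choices, in which there is a reflexive Banach space $Z$ with the following property: {\em for every equivalent norm on $Z$, every separable reflexive space embeds isometrically in $Z$}. So the renorming theorems of Lindenstrauss and Troyanski do not follow from the axioms that make the usual notions of reflexivity equivalent. This answers a question of Morillon. We also settle her two questions on block compact dual balls.
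\end{abstract}

\maketitle

\section{Preliminaries}
\subsection{Introduction}
Normed spaces are real. We write $\Gamma_E$, $S_E$ and $E'$ for the closed unit ball, the unit sphere and the continuous dual of $E$. The axioms $\HB$ (Hahn--Banach), $\DC$ (Dependent Choices) and $\DC_\kappa$ are recalled in Section~\ref{sec:AC}.

Morillon \cite{Mo} proves James' sup theorem in $\ZF+\DC+\HB$. She records that in this theory the following properties of a Banach space $E$ are equivalent:
\begin{itemize}
\item $E$ is {\em onto-reflexive}: the canonical mapping $E\to E''$ is onto;
\item $E$ is {\em sup-reflexive}: each $f\in E'$ has a maximum on $\Gamma_E$;
\item $\Gamma_E$ is weakly compact;
\item $E$ is {\em J-reflexive}: no sequence $(a_n)$ of $\Gamma_E$ keeps the distances between $span\{a_i:i<n\}$ and $conv\{a_i:i\ge n\}$ bounded away from $0$.
\end{itemize}
We call such a space {\em reflexive}. She then asks whether some classical notion of reflexivity escapes this equivalence (\cite[Question~4]{Mo}).

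With the Axiom of Choice, reflexivity also has a geometric meaning. Every reflexive space has an equivalent strictly convex norm and an equivalent smooth norm (Lindenstrauss \cite{Li}), and even a locally uniformly rotund one (Troyanski \cite{Tr}). Thus a Banach space is reflexive if and only if, for some equivalent norm, each non-zero functional has exactly one maximum point on the ball. H\'ajek and Johanis \cite{HJ} characterize reflexivity by the existence of an equivalent weakly $2$-rotund norm, a strong form of strict convexity. We show that these results need more choice, and that without it renorming may achieve nothing at all.

\subsection{Presentation of the results}
Say that a normed space is {\em $\kappa$-universal} if it contains a linearly isometric copy of every reflexive Banach space having a dense subset of cardinality at most $\kappa$. Our main result is proved in Sections~\ref{sec:model} and~\ref{sec:Z}.

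\begin{theorem}\label{th:main}
Let $V$ be a model of $\ZFC$ and $\kappa$ an uncountable cardinal of $V$. There is a symmetric extension of $V$, with the same alephs, which satisfies $\ZF+\DC_\kappa+\HB$ and contains a reflexive Banach space that is $\kappa$-universal for every equivalent norm.
\end{theorem}

\begin{corollary}\label{cor:main}
If $\ZF$ is consistent, then $\ZF+\DC+\HB$ does not prove that every reflexive space has an equivalent strictly convex norm. The same holds for G\^ateaux smooth norms and for Kadec--Klee norms.
\end{corollary}
\begin{proof}
These properties pass to subspaces. The plane with the sup norm is neither strictly convex nor smooth. The space $\ell^2$ with the norm $\max(\frac12\norme{x}_2,\norme{x}_\infty)$ fails the Kadec--Klee property, as the sequence $(e_0+e_n)$ shows.
\end{proof}

In particular, the two geometric characterizations above are not equivalent to sup-reflexivity in $\ZF+\DC+\HB$. This answers \cite[Question~4]{Mo}. The analytic part of the proof (Sections~\ref{sec:wap} and~\ref{sec:inv}) also gives:

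\begin{theorem}[$\ZFC$]\label{th:inv}
For every uncountable cardinal $\kappa$, there are a reflexive space $X$ and an abelian group of linear isometries of $X$ such that $X$ is $\kappa$-universal for every equivalent norm invariant under this group.
\end{theorem}

The closest earlier work concerns invariant norms. Lancien \cite{La} proved that a separable space with the Radon--Nikod\'ym property has an isometry-invariant locally uniformly rotund norm, so nothing like Theorem~\ref{th:inv} is possible for separable $X$. Obstructions to invariant strict convexity in spaces such as $L^1$, $C[0,1]$ and $c$ are given in \cite{AFGR} and \cite{DD}; see also \cite{Do}.

We borrow several ideas. The passage from a weakly compact set of functions on a group to a reflexive representation, through \cite{DFJP}, is standard (see \cite{Me}). Weakly almost periodic functions supported by finite sums of generators are studied by Akin and Glasner \cite{AG}. Playing the weak lower semicontinuity of a norm against an uncountable order is a theme of Haydon's work on trees \cite{Ha}. The use of a measure algebra to keep $\HB$ in a choiceless model comes from Pincus and Solovay \cite{PS}.

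The proof in \cite{Mo} goes through block sequences. A {\em normalized block sequence} of $(f_n)$ has the form $b_j=\sum_{n\in F_j}\lambda_nf_n$, where the $F_j$ are pairwise disjoint finite sets and $\sum_{n\in F_j}|\lambda_n|=1$. It is {\em convex} if the $\lambda_n$ are non-negative. The ball $\Gamma_{E'}$ is {\em (convex) block compact} if each of its sequences has a weak* convergent normalized (convex) block sequence. Questions~1 and~2 of \cite{Mo} ask whether these two properties and weak* sequential compactness can be separated in $\ZF$, and whether the first two can be separated in $\ZFC$. (Question~3 was answered by Pfitzner \cite[Proposition~11]{Pf}.) Section~\ref{sec:block} proves the following result, which is independent of Theorem~\ref{th:main} and easier.

\begin{theorem}\label{th:block}
\begin{enumerate}
\item In Solovay's model of $\ZF+\DC$, every block compact dual ball is weak* sequentially compact.
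\item If $\aleph_2$ random reals are added to a model of $\ZFC$ and the continuum hypothesis, then some Banach space has a dual ball which is block compact and not convex block compact.
\end{enumerate}
\end{theorem}

By Point~1, which is relative to an inaccessible cardinal, neither separation is provable in $\ZF+\DC$. In particular the example of Hagler and Odell \cite{HO} needs some further choice. Under Martin's axiom and the negation of the continuum hypothesis, block compactness implies convex block compactness: this follows from Haydon, Levy and Odell \cite{HLO}, as noticed in \cite{COP}. So, by Point~2, the existence of a space as in \cite[Question~2]{Mo} is independent of $\ZFC$.

\subsection{Questions}
\begin{question}
Does Lindenstrauss' theorem follow from $\DC$ and the Boolean prime ideal theorem? Our model does not decide this.
\end{question}
\begin{question}
Is it consistent with $\ZF+\DC+\HB$ that for {\em every} reflexive space $Y$, with no bound on its density, some reflexive space contains $Y$ isometrically for all its equivalent norms?
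\end{question}

\section{A weakly compact set of functions on a group}\label{sec:wap}
In this section and the next we work in $\ZFC$, with a fixed uncountable cardinal $\kappa$.

\subsection{An ordered set}
Let $P=\{(\alpha,\beta):\alpha<\beta<\omega_1\}$, and write $(\alpha',\beta')\prec(\alpha,\beta)$ when $\alpha<\alpha'<\beta'<\beta$.

\begin{lemma}\label{lem:P}
Every chain of $P$ is finite, and no mapping $\rho:P\to\IR$ is strictly increasing.
\end{lemma}
\begin{proof}
An infinite chain contains a strictly monotone sequence, and one of the two coordinates would strictly decrease along it.

Suppose that $\rho$ is strictly increasing. We may assume it is bounded. Let $l(\alpha)$ and $u(\alpha)$ be the lower and upper limits of $\rho(\alpha,\beta)$ as $\beta\to\omega_1$. Monotone real functions on $\omega_1$ are eventually constant, so
$$l(\alpha)\le\rho(\alpha,\beta)\le u(\alpha)\quad\text{for all large }\beta.$$
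If $\alpha<\alpha'<\beta'$, then $\rho(\alpha',\beta')<\rho(\alpha,\beta)$ for all $\beta>\beta'$. Hence $u(\alpha')\le l(\alpha)\le u(\alpha)$. So $u$ is non-increasing, and there is a constant $c$ with $l(\alpha)=u(\alpha)=c$ for all large $\alpha$. For such an $\alpha$ and all large $\beta$ we get $\rho(\alpha+1,\beta)=c=\rho(\alpha,\beta+1)$, a contradiction.
\end{proof}

\subsection{Paths}
Add to $P$ a least element $\bot$. An {\em edge} is a quadruple $e=(p,q,k,n)$ with $p\in P$, $q\in P\cup\{\bot\}$, $q\prec p$, $k<\kappa$ and $n\in\IN$. Its {\em source} is $p$ and its {\em target} is $q$. Let $G$ be the group of finite sets of edges, with symmetric difference as addition. It is abelian, of exponent $2$ and of cardinality $\kappa$. It acts on $\ell^\infty(G)$ by $(\tau_gx)(h)=x(g+h)$.

A {\em path from $p$ to $q$} is a non-empty set of edges $\{e_1,\dots,e_m\}$ such that $e_1$ has source $p$, $e_m$ has target $q$, and the target of each $e_l$ with $l<m$ is the source of $e_{l+1}$. The sources of the edges of a path are distinct and comparable. By Lemma~\ref{lem:P}:
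\begin{equation}\label{eq:finite}
\text{a set of edges, any two of which lie on a common path, is finite.}
\end{equation}

Call {\em framed space} a non-zero reflexive space $Y$ together with a family $(y_k,f_k)_{k<\kappa}$ dense in $S_Y\times S_{Y'}$. Every non-zero reflexive space of density at most $\kappa$ can be framed. Fix a framed space $Y$.

\begin{notation}
For an edge $e=(p,q,k,n)$, let $y_e=y_k$ and $f_e=f_k$. For $p\in P$ and $y\in Y$, define $J_py\in\ell^\infty(G)$ by
\begin{equation}\label{eq:J}
(J_py)(g)=f_{e_1}(y)\,f_{e_2}(y_{e_1})\cdots f_{e_m}(y_{e_{m-1}})
\end{equation}
if $g=\{e_1,\dots,e_m\}$ is a path from $p$ to $\bot$, and by $(J_py)(g)=0$ otherwise. Let
$$K=\{\tau_gJ_py:\ g\in G,\ p\in P,\ y\in\Gamma_Y\}.$$
\end{notation}

The mapping $J_p$ is linear, and the paths with one edge show that it is an isometry. The product \eqref{eq:J} has one factor for each vertex of the path other than $\bot$: the functional of the edge leaving the vertex is applied to the vector of the edge entering it, or to $y$ at the first vertex.

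\begin{lemma}\label{lem:limit}
Let $q\prec p$ be in $P$, let $k<\kappa$ and $y\in Y$, and put $g_n=\{(p,q,k,n)\}$. Then $\tau_{g_n}J_py$ converges pointwise to $f_k(y)J_qy_k$.
\end{lemma}
\begin{proof}
Fix $h\in G$. For large $n$ the sets $g_n$ and $h$ are disjoint. Then $g_n+h$ is a path from $p$ to $\bot$ if and only if $h$ is a path from $q$ to $\bot$, and \eqref{eq:J} gives $(J_py)(g_n+h)=f_k(y)(J_qy_k)(h)$.
\end{proof}

\subsection{Double limits}
\begin{theorem*}[{\bf Grothendieck's criterion} \cite{Gr}]
A bounded subset $K$ of $\ell^\infty(G)$ is relatively weakly compact if and only if, for all sequences $(x_i)$ of $K$ and $(h_j)$ of $G$, the limits $\lim_i\lim_jx_i(h_j)$ and $\lim_j\lim_ix_i(h_j)$ are equal whenever both exist.
\end{theorem*}

\begin{lemma}\label{lem:wap}
The set $K$ is relatively weakly compact.
\end{lemma}
\begin{proof}
Let $a_{ij}=(J_{p_i}z_i)(g_i+h_j)$, with $z_i\in\Gamma_Y$, and assume that both iterated limits exist. They do not change when we pass to a subsequence of the indices, which we do freely. We may assume that one of them is non-zero. Say that $(i,j)$ is {\em good} if $g_i+h_j$ is a path from $p_i$ to $\bot$. Then we may assume that all pairs with $i<j$ are good, or that all pairs with $i>j$ are good. Only countably many edges are involved, so we may also assume that $(g_i)$ and $(h_j)$ converge pointwise to sets of edges $g$ and $h$.

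{\em The sets $g$ and $h$ are finite.} In the first case, $g_i+h=\lim_j(g_i+h_j)$ is finite by \eqref{eq:finite}, so $h$ is finite. Any two edges of $g+h$ belong to $g_i+h$ for large $i$, hence lie on a common path. So $g+h$ and $g$ are finite too. The second case is symmetric.

Adding $h$ to every $g_i$ and every $h_j$ does not change $a_{ij}$, so we may assume that $h=\emptyset$. After discarding finitely many indices, every $h_j$ misses $g$. Each finite set of edges is then eventually disjoint from $h_j$, and each $h_j$ is eventually disjoint from $g_i$. So we may assume that $g_i\cap h_j=\emptyset$ for $i\ne j$.

{\em The paths can be recombined.} For $b\in G$, let $\partial b$ be the set of points of $P\cup\{\bot\}$ which are an end of an odd number of edges of $b$. The mapping $\partial$ is additive for symmetric difference, so
$$\partial h_j=\partial g_i+\{p_i,\bot\}\quad\text{for every good pair }(i,j).$$
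In both cases it follows that there is a set $D$ with $\partial h_j=\partial g_i+\{p_i,\bot\}=D$ for all $i,j\ge1$. Every $i\ge1$ and every $j\ge 1$ occurs in one of our good pairs. For such a pair, the path $g_i\cup h_j$ splits into maximal runs lying alternately in $g_i$ and in $h_j$, and the ends of the runs of $h_j$ are the points of $D$. So $D$ is a chain $d_1\succ\dots\succ d_{2r}$, possibly empty, and for all $i,j\ge1$:
\begin{itemize}
\item $h_j$ is a union of paths from $d_{2l-1}$ to $d_{2l}$, for $1\le l\le r$;
\item $g_i$ is a union of paths from $d_{2l}$ to $d_{2l+1}$, for $0\le l\le r$.
\end{itemize}
Here $d_0=p_i$ and $d_{2r+1}=\bot$, and the first or last path of $g_i$ is omitted when its ends coincide. Therefore $g_i+h_j$ is a path from $p_i$ to $\bot$ for {\em all} $i,j\ge1$, and it is made of these pieces.

Now compute $a_{ij}$ with \eqref{eq:J}. The factor at a vertex outside $D$ depends only on $i$ or only on $j$. The factor at a vertex $d\in D\setminus\{\bot\}$ is a pairing between an element of $\Gamma_Y$ and an element of $\Gamma_{Y'}$, one depending only on $i$ and the other only on $j$. Thus
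$$a_{ij}=\lambda_i\,\mu_j\prod_{d\in D\setminus\{\bot\}}\langle u^d_i,v^d_j\rangle,\qquad |\lambda_i|,|\mu_j|\le1.$$
Since $Y$ is reflexive, we may assume that $(\lambda_i)$ and $(\mu_j)$ converge, and that the finitely many sequences $(u^d_i)_i$ and $(v^d_j)_j$ converge weakly. The two iterated limits of $a_{ij}$ are then equal.
\end{proof}

\section{Invariant norms}\label{sec:inv}
\begin{theorem*}[{\bf Davis, Figiel, Johnson, Pe\l czy\'nski} {\cite[Lemma~1]{DFJP}}]
Let $W$ be a weakly compact, convex, symmetric subset of a Banach space $E$. Let $\norme{\cdot}_n$ be the gauge of $2^nW+2^{-n}\Gamma_E$. The vectors $x$ for which $(\sum_{n\ge1}\norme{x}_n^2)^{1/2}$ is finite form a reflexive Banach space for this norm. Its unit ball contains $W$, and its inclusion in $E$ is continuous.
\end{theorem*}

By Lemma~\ref{lem:wap} and Krein's theorem, this applies to the closed convex hull $W$ of the symmetric set $K\subseteq\ell^\infty(G)$. Denote the resulting reflexive space by $X_Y$. Since $W$ is translation invariant, each $\tau_g$ is an isometry of $X_Y$. Each $J_p$ is an isomorphic embedding of $Y$ in $X_Y$. The evaluations at points of $G$ separate the points of the reflexive space $X_Y$, so they span a dense subspace of its dual. In particular, the convergence in Lemma~\ref{lem:limit} holds weakly in $X_Y$.

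\begin{proposition}\label{prop:rigid}
Let $\nu$ be an equivalent norm on $X_Y$ such that
$$\nu(\tau_gJ_py_k)=\nu(J_py_k)\quad\text{for all }g\in G,\ p\in P,\ k<\kappa.$$
Then, for some $p\in P$, a scalar multiple of $J_p$ is an isometry from $Y$ into $(X_Y,\nu)$.
\end{proposition}
\begin{proof}
By density, $\nu(\tau_gJ_py)=\nu(J_py)$ for every $y\in S_Y$. Let $m(p)>0$ and $M(p)$ be the infimum and the supremum of $\nu\circ J_p$ on $S_Y$.

Let $q\prec p$ and $y,y'\in S_Y$. Since $\nu$ is weakly lower semicontinuous, Lemma~\ref{lem:limit} gives
$$|f_k(y)|\,\nu(J_qy_k)\le\nu(J_py)\quad\text{for all }k<\kappa.$$
Take $f\in S_{Y'}$ with $f(y)=1$, and let $(y_k,f_k)$ approach $(y',f)$. We obtain $\nu(J_qy')\le\nu(J_py)$, so $M(q)\le m(p)$.

If $m<M$ everywhere on $P$, then $m$ is strictly increasing, which Lemma~\ref{lem:P} forbids. So $m(p)=M(p)$ for some $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inv}]
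Let $\cY$ be the set of framed spaces whose underlying space is a subspace of $\ell^\infty(\kappa)$. Every non-zero reflexive space of density at most $\kappa$ is isometric to one of them. Let
\begin{equation}\label{eq:X}
X=\Big(\sum_{Y\in\cY}X_Y\Big)_{\ell^2},
\end{equation}
with the diagonal action $\tau$ of $G$. Apply Proposition~\ref{prop:rigid} to each summand.
\end{proof}

\section{A symmetric model with the Hahn--Banach axiom}\label{sec:model}
We want a model in which every norm is invariant somewhere. We add many sets on which $G$ acts freely and transitively, and whose points cannot be told apart by real-valued functions. For symmetric extensions we refer to \cite[Chapter~5]{Je}.

\subsection{The model}
Start in $V$, and let $I=\kappa^+$. Let $\mathbb B$ be the measure algebra of $2^{I\times G}$ with the coin-tossing measure, and let $L$ be the algebra of classes of measurable real functions on this space. We identify the elements of $L$ with their canonical names, which represent all the reals of the generic extension. Write $V[r]$ for this extension, where $r\in2^{I\times G}$ is the generic point. Since $\mathbb B$ has the countable chain condition, cardinals are preserved. So $P$ and $G$ do not change.

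For $i\in I$, let $H_i$ be the group of measure preserving transformations generated by:
\begin{itemize}
\item the {\em flips}, each of which changes the value of one coordinate $(i,h)$;
\item the {\em shifts} $\sigma_{i,g}$, for $g\in G$, which permute the coordinates by $(i,h)\mapsto(i,g+h)$ and fix the others.
\end{itemize}
For $S\subseteq I$, let $H(S)=\bigoplus_{i\notin S}H_i$. These groups are normal in $H(\emptyset)$. They are metabelian, hence amenable. Let $\cN$ be the symmetric extension given by $H(\emptyset)$ and the filter generated by the groups $H(S)$ with $|S|\le\kappa$. We call {\em symmetric} the hereditarily symmetric names, and we say that $S$ {\em supports} a name fixed by $H(S)$.

Two standard facts will be used constantly (compare \cite{Ka}).
\begin{enumerate}
\item[(A)] {\em Every $\kappa$-sequence of elements of $\cN$ which lies in $V[r]$ lies in $\cN$.} Indeed, each element of $\mathbb B$ depends on countably many coordinates. So mixing symmetric names along an antichain gives a symmetric name, and every name forced to denote an element of $\cN$ is forced equal to a symmetric name. The union of $\kappa$ supports is again a support.
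\item[(B)] {\em Every set $A\subseteq\cN$ which is definable in $V[r]$ from parameters in $\cN$ lies in $\cN$.} Indeed, give to each symmetric name $\dot x$ of rank below a large bound the Boolean value of the formula defining $A$ at $\dot x$. By the symmetry lemma, the resulting name is supported by any support of the parameters.
\end{enumerate}
By (A), $\cN$ satisfies $\DC_\kappa$. It has the same reals and the same spaces $\ell^\infty(\kappa)$ and $\ell^\infty(G)$ as $V[r]$.

\begin{lemma}\label{lem:HB}
The model $\cN$ satisfies $\HB$.
\end{lemma}
\begin{proof}
It is enough to find in $\cN$ a linear form below any given sublinear form $\varphi$ on a vector space $E$. To extend a linear form $u\le\varphi$ defined on a subspace $F$, one then applies this to $x\mapsto\inf_{y\in F}(\varphi(x+y)-u(y))$.

Take a symmetric name for the structure $(E,\varphi)$, fixed by $H=H(S)$. The Boolean value of ``this is a vector space with a sublinear form'' is fixed by $H$. Replacing the structure by the zero space outside this value, we may assume that the value is $1$.

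Work in $V$. Let $M$ be the set of names forced to belong to $E$, modulo forced equality. It is an $L$-module, $H$ acts on it, and $h(ax)=h(a)h(x)$ for $a\in L$ and $x\in M$. The form $\varphi$ induces a mapping $\varphi:M\to L$ which commutes with $H$. The Hahn--Banach theorem holds in $V[r]$, so the maximum principle provides an $L$-linear mapping $f:M\to L$ with $f\le\varphi$. For $h\in H$, put
$$f^h(x)=h^{-1}f(hx).$$
Each $f^h$ is $L$-linear and satisfies $-\varphi(-x)\le f^h(x)\le\varphi(x)$.

Let $\mathfrak m$ be a right invariant mean on $H$. Given $x\in M$, let $w=1+|\varphi(x)|+|\varphi(-x)|$. The functions $f^h(x)/w$ lie in the unit ball of $L^\infty=(L^1)'$. So there is $\bar f(x)\in L$, with $|\bar f(x)|\le w$, such that
$$\int\bar f(x)\,\psi=\mathfrak m\Big(h\mapsto\int f^h(x)\,\psi\Big)\quad\text{whenever }w\psi\in L^1.$$
This identity still determines $\bar f(x)$ if $w$ is replaced by a larger element of $L$. It follows that $\bar f$ is $L$-linear and that $\bar f\le\varphi$. For $k\in H$ we have $f^h(kx)=k\,f^{hk}(x)$. Since $k$ preserves the measure and $\mathfrak m$ is invariant, $\bar f(kx)=k\,\bar f(x)$.

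Choose an ordinal $\theta$ such that every element of $M$ is represented by a symmetric name of rank less than $\theta$. Form the name whose elements are the pairs $(\dot x,\bar f(\dot x))$, for all these representatives $\dot x$. It is symmetric, with support $S$. If $b\in\mathbb B$ forces $\dot x=\dot y$, then $1_bx=1_by$ in $M$, whence $1_b\bar f(x)=1_b\bar f(y)$. So this name denotes a function on $E$, which is linear and lies below $\varphi$.
\end{proof}

\subsection{Indistinguishable points}
For $i\in I$ and $g\in G$, let $t_{i,g}$ be the set of functions $G\to\{0,1\}$ which differ from $h\mapsto r(i,g+h)$ at finitely many points. Since $G$ is infinite and $r$ is random, the sets $t_{i,g}$ are pairwise distinct. Put
$$T_i=\{t_{i,g}:g\in G\},\qquad T=\bigcup_{i\in I}T_i.$$
The group $G$ acts by translation on each $T_i$, freely and transitively: $g't_{i,g}=t_{i,g+g'}$.

The natural name $\dot t_{i,g}$ is symmetric. It is fixed by all flips and by $H_j$ for $j\ne i$, and $\sigma_{i,g'}$ sends it to $\dot t_{i,g+g'}$. So the family $(T_i)_{i\in I}$ and the action of $G$ belong to $\cN$, with empty support.

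\begin{lemma}\label{lem:const}
Let $\Lambda\in V$, and let $\Phi:T\times\Lambda\to\IR$ belong to $\cN$. There is $i\in I$ such that, for every $\lambda\in\Lambda$, the function $\Phi(\cdot,\lambda)$ is constant on $T_i$.
\end{lemma}
\begin{proof}
Let $S$ support a name $\dot\Phi$ for $\Phi$. As before, we may assume that $\dot\Phi$ is forced to be a real function on $T\times\Lambda$. Take $i\notin S$, fix $\lambda$, and let $a_g\in L$ represent $\dot\Phi(\dot t_{i,g},\check\lambda)$. Every flip of a coordinate outside $S\times G$ fixes $\dot\Phi$ and $\dot t_{i,g}$, hence fixes $a_g$. By the zero-one law, $a_g$ depends only on the coordinates in $S\times G$. So $\sigma_{i,g}$ fixes $a_g$. But $\sigma_{i,g}$ fixes $\dot\Phi$ and sends $\dot t_{i,g}$ to $\dot t_{i,0}$, so it sends $a_g$ to $a_0$. Thus $a_g=a_0$.
\end{proof}

\section{A reflexive space all of whose renormings are universal}\label{sec:Z}
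\begin{proof}[Proof of Theorem~\ref{th:main}]
Perform the construction of Sections~\ref{sec:wap} and~\ref{sec:inv} in $V[r]$. A member $Y$ of $\cY$ is definable from the sequence $(y_k)_{k<\kappa}$ and the matrix $(f_k(y_l))_{k,l<\kappa}$. By (A) and (B), it belongs to $\cN$, and so do the space $X_Y\subseteq\ell^\infty(G)$ and the mappings $J_p$. The elements of the space $X$ of \eqref{eq:X} have countable supports. So $X$, its norm and the action $\tau$ belong to $\cN$.

{\em The space.} Consider in $V[r]$ the mappings $z:T\to X$ such that $z(gt)=\tau_gz(t)$ for all $g\in G$ and $t\in T$. The function $\norme{z(\cdot)}$ has a constant value $\norme{z}_i$ on $T_i$. Let $Z$ be the space of those $z$ for which
$$\norme{z}=\Big(\sum_{i\in I}\norme{z}_i^2\Big)^{1/2}<\infty.$$
Each $z\in Z$ is definable from the action of $G$ and a countable sequence of pairs $(t,z(t))$. So $Z\subseteq\cN$, and the normed space $Z$ belongs to $\cN$.

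{\em Reflexivity.} In $V[r]$, the space $Z$ is isometric to $\ell^2(I,X)$, so it is a reflexive Banach space. It is complete and J-reflexive in $\cN$, since these properties concern only sequences. The other three properties can also be checked directly. For $t\in T$, $Y\in\cY$ and $g\in G$, evaluating at $g$ the $Y$-component of $z(t)$ gives a functional on $Z$ which belongs to $\cN$. These functionals separate points, so in $V[r]$ they span a dense subspace of $Z'$. By (A) and (B), the dual $Z'$ is the same in both models. Hence onto-reflexivity, sup-reflexivity and weak compactness of $\Gamma_Z$ pass from $V[r]$ to $\cN$.

{\em Universality.} Let $\nu\in\cN$ be an equivalent norm on $Z$. Let $Y_0$ be, in $\cN$, a non-zero reflexive space with a dense subset of cardinality at most $\kappa$. By (A), it is still complete and J-reflexive in $V[r]$, so there it is isometric to some $Y\in\cY$. The isometry is determined by $\kappa$ of its values, so it belongs to $\cN$. It remains to embed $Y$.

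Regard $X_Y$ as a subspace of $X$. For $t\in T_i$, define an isometry $\iota_t:X_Y\to Z$ by
$$(\iota_tx)(gt)=\tau_gx\quad(g\in G),\qquad \iota_tx=0\ \text{ outside }T_i.$$
Since $G$ is abelian of exponent $2$, we have $\iota_{gt}=\iota_t\circ\tau_g$. The function
$$\Phi(t,(p,k))=\nu(\iota_tJ_py_k)$$
is defined on $T\times(P\times\kappa)$ and belongs to $\cN$. Take $i$ as in Lemma~\ref{lem:const}, and $t\in T_i$. For all $g$, $p$ and $k$,
$$\nu(\iota_t\tau_gJ_py_k)=\Phi(gt,(p,k))=\Phi(t,(p,k))=\nu(\iota_tJ_py_k).$$
So Proposition~\ref{prop:rigid} applies, in $V[r]$, to the norm $\nu\circ\iota_t$. It gives $p\in P$ and $c>0$ such that $c\,\iota_tJ_p$ is an isometry from $Y$ into $(Z,\nu)$. This mapping belongs to $\cN$.
\end{proof}

\section{Block compact dual balls}\label{sec:block}
Solovay's model \cite{So} is an inner model of the Levy collapse $W$ of an inaccessible cardinal, with the same reals as $W$. Call {\em small} a forcing of size less than this cardinal. We use the following standard facts about any set $A\subseteq\IR^{\IN}$ of Solovay's model. There are a real $a$ and a formula $\psi$, with parameters in $V[a]$, such that:
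\begin{itemize}
\item for $\xi\in\IR^{\IN}\cap W$, we have $\xi\in A$ if and only if $V[a][\xi]$ satisfies $\psi(\xi)$;
\item each such $\xi$ lies in a generic extension of $V[a]$ by a small forcing;
\item the subsets in $V[a]$ of $\IN$, or of a small forcing of $V[a]$, form a countable set in $W$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:block}, Point~1]
In Solovay's model, let $(f_n)$ be a sequence of $\Gamma_{E'}$ with no weak* convergent subsequence. Take $a$ and $\psi$ as above for
$$A=\{(f_n(x))_{n\in\IN}:x\in\Gamma_E\}.$$
Let $\mathcal U$ be a non-principal ultrafilter on $\IN$ in the sense of $V[a]$. It is countable in $W$, so some infinite set $C$ is almost contained in each of its members. Some $\xi\in A$ does not converge along $C$. Hence there are rationals $s<s'$ such that, on every member of $\mathcal U$, $\xi$ takes a value less than $s$ and a value greater than $s'$. Choose in $V[a]$ a small forcing $Q$ and a name $\dot\xi$ for $\xi$. Restricting $Q$ below a condition, we may assume that $Q$ forces this property of $\dot\xi$, and also that $V[a][\dot\xi]$ satisfies $\psi(\dot\xi)$.

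For $u\in Q$, let $B_u$ be the set of $n$ such that one extension of $u$ forces $\dot\xi(n)<s$ and another forces $\dot\xi(n)>s'$. Then $B_u\in\mathcal U$. Otherwise $u$ would force $\dot\xi\ge s$ on a member of $\mathcal U$, or $\dot\xi\le s'$ on a member of $\mathcal U$.

We now build a perfect tree of conditions, as in Solovay's proof of the perfect set property. Enumerate in $W$ the dense open subsets of $Q$ which lie in $V[a]$. Given conditions $u_\sigma$ for $\sigma\in\{0,1\}^k$, choose $n_k$ in all the sets $B_{u_\sigma}$ and above the previous $n_l$. Extend each $u_\sigma$ to conditions $u_{\sigma0}$ and $u_{\sigma1}$ of the $k$-th dense open set, forcing $\dot\xi(n_k)<s$ and $\dot\xi(n_k)>s'$ respectively. Every branch generates a generic filter, hence gives an element of $A$. So for every $\varepsilon\in\{0,1\}^{\IN}$ there is $x\in\Gamma_E$ with $f_{n_k}(x)<s$ when $\varepsilon_k=0$, and $f_{n_k}(x)>s'$ when $\varepsilon_k=1$.

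Let $b_j=\sum_{k\in F_j}\lambda_kf_{n_k}$ be a normalized block sequence. Put $\varepsilon_k=1$ exactly when $\lambda_k>0$, and take points $x$ and $x'$ for $\varepsilon$ and $1-\varepsilon$. Then $b_j(x-x')\ge s'-s$ for all $j$. So no normalized block sequence of $(f_{n_k})$ is weak* null. None converges either, since otherwise $\frac12(b_{2j}-b_{2j+1})$ would be weak* null. Thus $\Gamma_{E'}$ is not block compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:block}, Point~2]
In the random model, no union of $\aleph_1$ null sets covers the Cantor space, and every function $\IN\to\IN$ is dominated by one from the ground model. Let $E$ be the closed span in $\ell^\infty(\IN)$ of the bounded sequences of the ground model. It has a dense subset of cardinality $\aleph_1$.

Let $(f_n)$ be a sequence of $\Gamma_{E'}$. Take disjoint sets $F_j$ with $|F_j|=j^2$ and independent random signs $\varepsilon_n$, and put $b_j=j^{-2}\sum_{n\in F_j}\varepsilon_nf_n$ for $j\ge1$. For each $x\in E$, the expectation of $b_j(x)^2$ is at most $\norme{x}^2/j^2$, so $b_j(x)\to0$ almost surely. One choice of signs therefore works for all $x$ in a dense subset of $E$. So $\Gamma_{E'}$ is block compact.

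Now let $(b_j)$ be a convex block sequence of the coordinate functionals. By domination, the ground model has a partition of $\IN$ into consecutive finite intervals, each of which contains the support of some $b_j$. The indicator function $x$ of the union of the even-numbered intervals belongs to $E$, and $b_j(x)$ takes each of the values $0$ and $1$ infinitely often. So $\Gamma_{E'}$ is not convex block compact.
\end{proof}

\section{Comments on the axioms}\label{sec:AC}
The axiom $\HB$ says that a linear form on a subspace of a real vector space, dominated there by a sublinear form $\varphi$ of the whole space, has a linear extension dominated by $\varphi$. The axiom $\DC_\kappa$ says that if a tree of sequences of length less than $\kappa$ has no maximal element and is closed under unions of chains of length less than $\kappa$, then it has a branch of length $\kappa$. It implies $\DC=\DC_{\aleph_0}$.

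Since $\kappa$ is arbitrary in Theorem~\ref{th:main}, dependent choices of any prescribed length do not restore the renorming theorems. Theorem~\ref{th:main} needs no large cardinal.

The two properties of $G$ have separate roles. Its size and the shape of $P$ give Proposition~\ref{prop:rigid}. Its commutativity makes the groups $H(S)$ amenable, which is what preserves $\HB$.

\begin{thebibliography}{99}

\bibitem{AG} E.~Akin and E.~Glasner.
\newblock WAP systems and labeled subshifts.
\newblock {\em Mem. Amer. Math. Soc.}, 262, 2019.

\bibitem{AFGR} L.~Antunes, V.~Ferenczi, S.~Grivaux and C.~Rosendal.
\newblock Light groups of isomorphisms of Banach spaces and invariant LUR renormings.
\newblock {\em Pacific J. Math.}, 301:31--54, 2019.

\bibitem{COP} B.~Cascales, J.~Orihuela and A.~P\'erez.
\newblock One side James' compactness theorem.
\newblock arXiv:1508.00496.

\bibitem{DD} S.~Dantas and M.~Doucha.
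\newblock Strongly Choquet--Deny groups and invariant strictly convex renormings.
\newblock arXiv:2610.23584.

\bibitem{DFJP} W.~J. Davis, T.~Figiel, W.~B. Johnson and A.~Pe\l czy\'nski.
\newblock Factoring weakly compact operators.
\newblock {\em J. Funct. Anal.}, 17:311--327, 1974.

\bibitem{Do} M.~Doucha.
\newblock Invariant strictly convex renormings.
\newblock arXiv:2508.16182.

\bibitem{Gr} A.~Grothendieck.
\newblock Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux.
\newblock {\em Amer. J. Math.}, 74:168--186, 1952.

\bibitem{HO} J.~Hagler and E.~Odell.
\newblock A Banach space not containing $\ell^1$ whose dual ball is not weak* sequentially compact.
\newblock {\em Illinois J. Math.}, 22:290--294, 1978.

\bibitem{HJ} P.~H\'ajek and M.~Johanis.
\newblock Characterization of reflexivity by equivalent renorming.
\newblock {\em J. Funct. Anal.}, 211:163--172, 2004.

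\bibitem{Ha} R.~Haydon.
\newblock Trees in renorming theory.
\newblock {\em Proc. London Math. Soc.}, 78:541--584, 1999.

\bibitem{HLO} R.~Haydon, M.~Levy and E.~Odell.
\newblock On sequences without weak* convergent convex block subsequences.
\newblock {\em Proc. Amer. Math. Soc.}, 100:94--98, 1987.

\bibitem{Je} T.~Jech.
\newblock {\em The Axiom of Choice}.
\newblock North-Holland, 1973.

\bibitem{Ka} A.~Karagila.
\newblock Preserving Dependent Choice.
\newblock {\em Bull. Pol. Acad. Sci. Math.}, 67:19--29, 2019.

\bibitem{La} G.~Lancien.
\newblock Dentability indices and locally uniformly convex renormings.
\newblock {\em Rocky Mountain J. Math.}, 23:635--647, 1993.

\bibitem{Li} J.~Lindenstrauss.
\newblock On nonseparable reflexive Banach spaces.
\newblock {\em Bull. Amer. Math. Soc.}, 72:967--970, 1966.

\bibitem{Me} M.~Megrelishvili.
\newblock Fragmentability and representations of flows.
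\newblock {\em Topology Proc.}, 27:497--544, 2003.

\bibitem{Mo} M.~Morillon.
\newblock A new proof of James' sup theorem.
\newblock arXiv:math/0505176, 2005.

\bibitem{Pf} H.~Pfitzner.
\newblock Boundaries for Banach spaces determine weak compactness.
\newblock {\em Invent. Math.}, 182:585--604, 2010.

\bibitem{PS} D.~Pincus and R.~M. Solovay.
\newblock Definability of measures and ultrafilters.
\newblock {\em J. Symb. Log.}, 42:179--190, 1977.

\bibitem{So} R.~M. Solovay.
\newblock A model of set-theory in which every set of reals is Lebesgue measurable.
\newblock {\em Ann. of Math.}, 92:1--56, 1970.

\bibitem{Tr} S.~Troyanski.
\newblock On locally uniformly convex and differentiable norms in certain non-separable Banach spaces.
\newblock {\em Studia Math.}, 37:173--180, 1971.

\end{thebibliography}
\end{document}
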